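\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\centerline{\bf Certified Finite-Size Extrapolation of the Charge and Spin Gaps}
\centerline{\bf of Hubbard Chains}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We prove that the lowest energies in the spin and pseudospin subspaces of a
single finite Hubbard ring fix the spin gap and the Mott gap of the infinite
chain within an explicit error. For a half-filled ring of $L$ sites, with any
$U$ and any bond alternation, the square roots of the finite and infinite gaps
differ by at most $35\sqrt{t/(L-4)}$, where $t$ is the smaller transfer
integral. The power of $L$ is optimal. Nothing is assumed about the rest of the
spectrum, which may be gapless. Both gaps are therefore computable to any
prescribed accuracy, with rigorous bounds on both sides. The result holds for a
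general class of reflection positive $SU(2)$ invariant chains, and it has a
version for the open chains used in DMRG calculations.

\vskip 0.2cm
\noindent PACS Numbers: 71.10.Fd, 75.10.Pq and 78.20.-e

\bigskip

The density matrix renormalization group (DMRG) [1] reaches an excited state
most easily when that state is the lowest one of a symmetry subspace.
Ramasesha, Pati, Krishnamurthy, Shuai and Br\'edas [2] built spin parity,
electron-hole symmetry and end-to-end interchange into the method, and full
non-Abelian symmetries were added later [3]. In Ref.~[2], the optical and spin
gaps of Hubbard chains of up to 50 sites were extrapolated to infinite length
by polynomial fits. The fits were validated against the Bethe {\it ansatz} [4]
at $U=4t$ and $U=6t$. No such test is available for the bond-alternating chains
that model conjugated polymers, and a fit carries no rigorous error bar. For
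general Hamiltonians it cannot carry one: the existence of a gap is undecidable
even in one dimension [5], and the bulk gap can in general be certified only
from above [6].

Lower bounds from finite systems are known for special classes. The criteria of
Knabe and of Gosset and Mozgunov [7] need a frustration-free Hamiltonian, which
excludes the Hubbard chain. The purity criterion in the recent proof of the
Haldane gap [8] removes this restriction. It has been extended to other
reflection positive models, to fermions and to finitely many nearly degenerate
ground states [9]. It certifies a gap in the {\it whole} spectrum, however, so
it cannot succeed for a Mott insulator with gapless spin excitations. Grover's
lower bound on the Mott gap [10] allows such excitations, but for the uniform
chain it requires $U>4(1+\sqrt2)t\simeq 9.66t$. None of these results bounds in
advance the difference between the gap of a finite system and that of the
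infinite one.

In this communication we obtain such a bound. Consider
\[
H=-\sum_{x,\sigma}t_x\,(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm h.c.})
+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12), \tag{1}
\]
with $t_x=t>0$ for even $x$, $t_x=t'\ge t$ for odd $x$, and any real $U$. We
take a ring of $L\ge12$ sites, with $L$ divisible by four and with the
closed-shell (antiperiodic) boundary condition. The Hamiltonian commutes with
the spin group and with the pseudospin group [11]. Let $\hat I$ be either $S^z$
or $\eta^z=(N_e-L)/2$, where $N_e$ is the electron number. Let $E^{(I)}$ be the
lowest energy in the subspace $\hat I=I$, and set
\[
\Delta_L=\min_{I=1,2,\dots}\frac{E^{(I)}-E^{(0)}}{I}. \tag{2}
\]
Let $\Delta_\infty$ be the value of $\mu\ge0$ beyond which the term
$-\mu\hat I$ lowers the energy per site of the infinite chain. For $S^z$ this
is the spin gap, that is, the critical field. For $\eta^z$ it is the Mott gap,
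the width of the range of chemical potentials over which the chain stays half
filled. We prove, in both cases,
\[
\boxed{\ \bigl|\sqrt{\Delta_L}-\sqrt{\Delta_\infty}\,\bigr|
\le 35\sqrt{\frac{t}{L-4}}\ } \tag{3}
\]
We first derive a general form of (3) and then apply it to the Hubbard chain.

The general chain consists of identical cells of dimension $d$. Each cell
carries a nontrivial representation of $SU(2)$ with generators $I^x,I^y,I^z$.
A ring of $m$ cells has the Hamiltonian
\[
H_m=\sum_{j=1}^m (v_j+h_{j,j+1}),\qquad
h=-\sum_\alpha A_\alpha\otimes\bar A_\alpha\ne0. \tag{4}
\]
Here $v$ and the $A_\alpha$ are Hermitian, and $\bar X=\theta X\theta^{-1}$ for
a fixed antiunitary operator $\theta$ on a cell. We assume that $v$ and $h$ are
$SU(2)$ invariant, and that
\[
\bar v=v,\qquad \overline{I^z}=-I^z,\qquad \bar{\bar A}_\alpha=A_\alpha. \tag{5}
\]
Heisenberg antiferromagnets of any spin, with or without bond alternation, are
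examples, with $\theta$ equal to time reversal combined with reflection of the
cell. Only two constants will enter. They are $J$ and any positive $\kappa$
with
\[
J=\sum_\alpha\|A_\alpha\|^2,\qquad
\kappa\ge\bigl\|[1\otimes I^y,[1\otimes I^y,h]]\bigr\|. \tag{6}
\]

Put $\hat I=\sum_jI^z_j$. Let $E_m(\mu)$ be the ground state energy of
$H_m-\mu\hat I$, let $E_m=E_m(0)$, and let $O_m(\mu)$ be the corresponding
energy of the open chain. Removing a bond changes a ground state energy by at
most $\|h\|\le J$. Hence the energy per cell $e(\mu)$ of the infinite chain
exists, and
\[
|O_m(\mu)-m\,e(\mu)|\le J,\qquad |E_m(\mu)-m\,e(\mu)|\le 2J. \tag{7}
\]
All these energies are concave and even in $\mu$, so they do not increase for
$\mu\ge0$. With $E^{(I)}_m$ the lowest eigenvalue of $H_m$ at $\hat I=I$, we
define
\[
\Gamma=\max\{\mu\ge0:\ e(\mu)=e(0)\},\qquad
\Gamma_m=\min_{I=1,2,\dots}\frac{E^{(I)}_m-E_m}{I}. \tag{8}
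\]
Our main theorem is that, for every even $m\ge6$,
\[
\boxed{\ \Gamma_m-27\sqrt{\frac{\kappa\,\Gamma_m}{m}}-4\gamma_m
\le\Gamma\le\Gamma_m+\gamma_m,\qquad \gamma_m=\frac{16J}{m-2}.\ } \tag{9}
\]
The proof combines three inequalities, (10), (13) and (14) below. We call the
subspace on which $\hat I$ takes integer values the {\it even} subspace.

The first inequality is a chessboard estimate of the standard kind [12]. Fix
fields $f_1,\dots,f_\ell$, $\ell\ge2$, which enter as $-\sum_jf_jI^z_j$. Let
$H^{(q)}[f]$ be the ring of $q\ell$ cells on which this pattern is repeated
$q\ge2$ times. Let $H^{\rm mir}[f]$ be the ring of $2\ell$ cells with fields
$f_1,\dots,f_\ell,-f_\ell,\dots,-f_1$. Then $H^{\rm mir}[f]$ has a ground state
in the even subspace, and the ground state energies obey
\[
E\bigl(H^{(q)}[f]\bigr)\ \ge\ \frac q2\,E\bigl(H^{\rm mir}[f]\bigr). \tag{10}
\]
To see this, let $B$ be the Hamiltonian of one open piece of $\ell$ cells,
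fields included. Apply the Trotter formula with step $\epsilon=\beta/N$. On
each bond between two pieces write
$1-\epsilon h=\sum_{\alpha\ge0}C_\alpha\otimes\bar C_\alpha$, with $C_0=1$ and
$C_\alpha=\sqrt\epsilon A_\alpha$ otherwise. For sequences $s,s'$ of $N$ such
indices, define
\[
M(s,s')=\Tr\prod_{i=1}^N
\Bigl[e^{-\epsilon B}\,(\bar C_{s_i})_1\,(C_{s'_i})_\ell\Bigr]. \tag{11}
\]
The partition function of $H^{(q)}[f]$ is the limit of $\Tr M^q$ as
$N\to\infty$. Reversing the piece and applying $\theta$ to every cell is an
antiunitary map. By (5) it turns $B$ into the Hamiltonian of the mirrored
piece, whose matrix is therefore $M^\dagger$. The partition function of
$H^{\rm mir}[f]$ is thus the limit of $\Tr MM^\dagger$. Since
$|\Tr M^q|\le(\Tr MM^\dagger)^{q/2}$, Eq.~(10) follows as $\beta\to\infty$.

The same antiunitary map leaves $e^{2\pi i\hat I}$ invariant. Inserting this
operator in (11) shows that
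$\Tr\bigl(e^{2\pi i\hat I}e^{-\beta H^{\rm mir}}\bigr)\ge0$. The even subspace
therefore carries at least half of the partition function at every $\beta$, and
so contains a ground state. Taking $f=0$ and $q\to\infty$ in (10) gives, for
even $m\ge4$,
\[
E_m\le m\,e(0). \tag{12}
\]

The second inequality uses slow rotations, in the manner of Lieb, Schultz and
Mattis [13]. For $0\le\mu\le\Gamma_m$ and any angles $\varphi_j$, we have on
the even subspace
\[
H_m-\mu\sum_j\cos\varphi_j\,I^z_j\ \ge\
E_m-\frac\kappa2\sum_j(\varphi_{j+1}-\varphi_j)^2. \tag{13}
\]
Indeed, $H_m-\mu\hat I\ge E_m$ on this subspace by (8). Conjugate this operator
inequality by $\exp(\pm i\sum_j\varphi_jI^y_j)$, which preserves the subspace,
and average over the two signs. The operator $I^z_j$ becomes
$\cos\varphi_j\,I^z_j$, and $v_j$ is unchanged. A bond depends only on the
difference $\varphi_{j+1}-\varphi_j$, and its first-order change cancels in the
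average. Taylor's formula bounds the remainder by
$\kappa(\varphi_{j+1}-\varphi_j)^2/2$.

The third inequality states that a ring cannot lie much below the bulk energy.
For every $\mu$ and every even $m\ge6$,
\[
E_m(\mu)\ \ge\ m\,e(\mu)-\gamma_m. \tag{14}
\]
The improvement over (7), from a constant to $O(1/m)$, is essential in what
follows. We prove (14) by splicing many copies of the ring into a few long
rings at a small cost in energy.

Take $k$ copies of the ring with Hamiltonian $H_m-\mu\hat I$, and let $\psi$ be
a normalized ground state of one copy. For a permutation $g\in S_k$, let $W_g$
move cells $1,\dots,m/2$ of copy $i$ to copy $g(i)$, for all $i$. Define
$H(g,g')$ by reconnecting two junctions. Cell $m$ of copy $i$ is bonded to cell
$1$ of copy $g(i)$, and cell $m/2+1$ of copy $i$ is bonded to cell $m/2$ of
copy $g'(i)$. Then $H(g,g)=W_gH(1,1)W_g^\dagger$. In general $H(g,g')$
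describes disjoint rings, one for each cycle of $g'^{-1}g$. If $c$ is the
number of these cycles, (7) gives
\[
H(g,g')\ \ge\ km\,e(\mu)-2Jc. \tag{15}
\]
We store $g$ and $g'$ in two registers $R$ and $R'$, and put
\[
{\cal H}=\sum_{g,g'}|g,g'\rangle\langle g,g'|\otimes H(g,g'),\qquad
\Psi=\frac1{\sqrt{k!}}\sum_g|g,g\rangle\otimes W_g\psi^{\otimes k}. \tag{16}
\]
Thus ${\cal H}\Psi=kE_m(\mu)\Psi$. For $u\in S_k$, let $V(u)$ multiply both
registers by $u$ on the left and apply $W_u$. It leaves $\Psi$ invariant.

Let $n=m/2-1$ and $\nu=1/n\le1/2$. For $1\le j\le n$, let the region $X_j$
consist of $R$ and of all copies of the cells $1,\dots,j$ and $m-j+1,\dots,m$.
Let $X_0$ be empty and $X_{n+1}$ the whole system. These regions are nested.
The junction controlled by $R$ lies inside $X_1$, and the one controlled by
$R'$ lies outside $X_n$. For $1\le j\le n$, exactly $2k$ bonds leave $X_j$, and
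they join $X_j\setminus X_{j-1}$ to $X_{j+1}\setminus X_j$. Each $V(u)$ is a
tensor product of an operator on $X_j$ and an operator on its complement. We
call an operator on $X_j$ {\it symmetric} if it commutes with all the $V(u)$.

We now filter $\Psi$ with fractional powers of density matrices on these
regions. The optimization of nested filters, and the resulting quadratic energy
estimate, are taken from recent work on the area law [14]. We derive what is
needed. For invertible symmetric density matrices $\tau_j$ on $X_j$, and for
$\delta>0$, put
\[
F=\tau_n^{\nu}\cdots\tau_1^{\nu},\qquad
{\cal F}=\ln\|F\Psi\|^2+\delta\sum_j\ln\det\tau_j. \tag{17}
\]
Since $\|F\|\le1$, the functional ${\cal F}$ tends to $-\infty$ when any
$\tau_j$ becomes singular, so it has a maximum. At the maximum let
$\Phi=F\Psi/\|F\Psi\|$, and let $\rho_j$ be the reduced density matrix of
$\Phi$ on $X_j$. The state $\Phi$ is invariant under $V(u)$, so $\rho_j$ is
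symmetric. Angular brackets will denote expectation values in $\Phi$. We claim
that
\[
\tau_j=\frac{2\nu\rho_j+\delta}{2\nu+\delta\dim X_j}. \tag{18}
\]

The proof is by descending induction on $j$. Suppose that $\tau_i$ commutes
with $\rho_i$ for all $i>j$, and write
$F_{>j}=\tau_n^\nu\cdots\tau_{j+1}^\nu$. For every operator $Y$ supported in
$X_{j+1}$,
\[
\langle F_{>j}\,Y\,F_{>j}^{-1}\rangle=\langle Y\rangle. \tag{19}
\]
This follows by removing the filters one at a time, outermost first, using
$\Tr\rho_i\tau_i^\nu Y'\tau_i^{-\nu}=\Tr\rho_iY'$ for $Y'$ supported in $X_i$.
By (19), a variation of $\tau_j$ changes $\ln\|F\Psi\|^2$ at first order by
$2\,{\rm Re}\Tr[\rho_j\,d(\tau_j^\nu)\,\tau_j^{-\nu}]$.

First vary $\tau_j\to e^{i\epsilon Y}\tau_je^{-i\epsilon Y}$, with $Y$
Hermitian and symmetric. Stationarity says that $Y$ is orthogonal to
$i(\tau_j^{-\nu}\rho_j\tau_j^\nu-\tau_j^\nu\rho_j\tau_j^{-\nu})$. This operator
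is itself Hermitian and symmetric, so it vanishes. Hence $\rho_j$ commutes with
$\tau_j^{2\nu}$, and so with $\tau_j$. Next vary
$\tau_j\to\tau_je^{\epsilon Y}/\Tr(\tau_je^{\epsilon Y})$, where $Y$ also
commutes with $\tau_j$. Stationarity gives
$\Tr Y[2\nu\rho_j+\delta-(2\nu+\delta\dim X_j)\tau_j]=0$. The operator in
square brackets is an allowed choice of $Y$, and (18) follows.

We can now estimate the energy of $\Phi$. It is an eigenvector of
$F{\cal H}F^{-1}$, so $kE_m(\mu)={\rm Re}\langle F{\cal H}F^{-1}\rangle$. A
term of ${\cal H}$ supported in $X_{j+1}\setminus X_j$ commutes with
$\tau_1,\dots,\tau_j$. By (19), its expectation value is unchanged by
conjugation with $F$. For a bond leaving $X_j$, only the conjugation by
$\tau_j^\nu$ remains.

Consider one product $A\otimes A'$ in such a bond, with $A$ acting in $X_j$.
Use the Schmidt decomposition of $\Phi$ across the boundary of $X_j$, with
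weights $p_i>0$. By (18) the Schmidt vectors are eigenvectors of $\tau_j$, with
eigenvalues $r_i$ such that $|\ln(r_i/r_l)|\le|\ln(p_i/p_l)|$. Since $A$ and
$A'$ are Hermitian,
\[
{\rm Re}\langle\tau_j^\nu A\tau_j^{-\nu}\otimes A'\rangle
-\langle A\otimes A'\rangle
=\sum_{i,l}\sqrt{p_ip_l}\,
\Bigl[\cosh\Bigl(\nu\ln\frac{r_i}{r_l}\Bigr)-1\Bigr]A_{il}A'_{il}. \tag{20}
\]
For $\nu\le1/2$, the power series gives
$\cosh\nu y-1\le4\nu^2[\cosh(y/2)-1]$. The coefficient of $A_{il}A'_{il}$ in
(20) therefore lies between $0$ and $2\nu^2(p_i+p_l)$. Also
$\sum_l|A_{il}A'_{il}|\le\|A\|\|A'\|$ by the Schwarz inequality. So (20) is at
most $4\nu^2\|A\|\|A'\|$ in magnitude, and a whole bond contributes at most
$4\nu^2J$. There are $2kn$ such bonds, whence
\[
\langle{\cal H}\rangle\le kE_m(\mu)+8Jk/n=k\,[E_m(\mu)+\gamma_m]. \tag{21}
\]

It remains to show that $\Phi$ contains few rings. Let $D=d^{mk}$. As an
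operator on $R$ and the cells, $F$ has trace norm at most $D$, by H\"older's
inequality with $n$ equal exponents. Its blocks $F_{g,g'}=\langle g|F|g'\rangle$
with respect to $R$ satisfy $F_{ug,ug'}=W_uF_{g,g'}W_u^\dagger$. For fixed
$g,g'$, these $k!$ blocks have equal norms and lie in distinct rows and
columns. Their trace norms add up to at most that of $F$, so
$\|F_{g,g'}\|\le D/k!$. The component of $F\Psi$ with register values $(g,g')$
is $F_{g,g'}W_{g'}\psi^{\otimes k}/\sqrt{k!}$. Its squared norm is at most
$D^2/(k!)^3$.

For a lower bound on $\|F\Psi\|$, try the $\tau_j$ that are maximally mixed on
the cells of $X_j$ and that project $R$ on the uniform superposition of all
$|g\rangle$. They give $\|F\Psi\|^2\ge1/(D^2k!)$, and they are limits of
invertible symmetric density matrices. For small enough $\delta$ the maximizer
of (17) therefore has $\|F\Psi\|^2\ge1/(2D^2k!)$. Consequently, in the state
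$\Phi$, each pair $(g,g')$ has at most $2D^4$ times its probability in the
uniform distribution. The uniform average of $k^c$ is
$k(k+1)\cdots(2k-1)/k!\le4^k/2$. Jensen's inequality now gives
\[
k^{\langle c\rangle}\le\langle k^c\rangle\le D^44^k,\qquad\text{so that}\qquad
\frac{\langle c\rangle}{k}\le\frac{4m\ln d+\ln4}{\ln k}. \tag{22}
\]
Combining (15), (21) and (22), dividing by $k$ and letting $k\to\infty$ proves
(14).

We turn to the proof of (9). For every integer $I\ge1$, Eqs.~(14), (8) and (12)
give
\[
E^{(I)}_m-\Gamma I\ge E_m(\Gamma)\ge m\,e(0)-\gamma_m\ge E_m-\gamma_m .
\]
Hence $\Gamma\le\Gamma_m+\gamma_m$, which is the upper bound.

For the lower bound we compare rings of $m$ and $2m$ cells. Let $\ell=m/2$,
$0<w\le m/4$ and $0\le\mu\le\Gamma_m$. Define
\[
\chi(x)=\frac\pi2\min\Bigl\{1,\frac xw,\frac{\ell-x}w\Bigr\}
\quad(0\le x\le\ell),\qquad \chi(m-x)=-\chi(x).
\]
Take $\varphi_j=\pi/2-\chi(j-\frac12)$ and $f_j=\cos\varphi_j$. The fields
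$\mu f_j$ on the ring of $m$ cells form a mirrored pattern. Moreover
$\sum_j(\varphi_{j+1}-\varphi_j)^2\le\int_0^m\chi'^2dx=\pi^2/w$. The mirrored
ring has an even ground state, so (13) gives
$E(H^{\rm mir}[\mu f])\ge E_m-\pi^2\kappa/2w$.

Now apply (10) with $q=4$. The average of the $\ell$ translates of
$H^{(4)}[\mu f]$ is $H_{2m}-\mu f_{\rm av}\hat I$, where $f_{\rm av}$ is the
mean of $f_1,\dots,f_\ell$. Averaging cannot lower the ground state energy, so
\[
E_{2m}(\mu f_{\rm av})\ \ge\ 2E_m-\frac{\pi^2\kappa}{w},\qquad
f_{\rm av}\ \ge\ 1-\frac{4w}m\Bigl(1-\frac2\pi\Bigr)\ \ge\ 1-\frac{3w}{2m}.
\tag{23}
\]
The bound on $f_{\rm av}$ holds because $\sin\chi$ is concave on $[0,\ell]$, so
that its midpoint sum is at least its integral. By (12) and (14),
$E_{2m}\le2m\,e(0)\le2E_m+2\gamma_m$. Restricting (23) to the subspace
$\hat I=I$, we obtain
\[
E^{(I)}_{2m}-E_{2m}\ \ge\ \mu f_{\rm av}I-\pi^2\kappa/w-2\gamma_m .
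\]
The quantization of $\hat I$ enters at this point. Since $I\ge1$, the small
error in energy becomes a small error in the gap:
\[
\Gamma_{2m}\ \ge\ \mu f_{\rm av}-\frac{\pi^2\kappa}{w}-2\gamma_m. \tag{24}
\]

We iterate (24). We may assume that the left side of (9) is positive, so that
$m\Gamma_m>729\kappa$. Put $m_j=2^jm$ and
$w_j=\pi(2\kappa m_j/3\Gamma_m)^{1/2}$. Then $w_j\le m_j/4$, because
$729>32\pi^2/3$. Define
\[
\mu_0=\Gamma_m,\qquad
\mu_{j+1}=\mu_j-\pi\sqrt{\frac{6\kappa\Gamma_m}{m_j}}-2\gamma_{m_j}. \tag{25}
\]
We have $\pi\sqrt6/(1-2^{-1/2})<27$ and $\gamma_{m_j}\le2^{-j}\gamma_m$. The
$\mu_j$ therefore decrease to a limit $\mu_\infty$ that is at least the left
side of (9). The square-root term in (25) equals
$3\Gamma_mw_j/2m_j+\pi^2\kappa/w_j$, and $\mu_j\le\Gamma_m$. Hence (23) and
(24) give $\Gamma_{m_j}\ge\mu_j$ for all $j$ by induction. At every step
$\mu_jf_{\rm av}\ge\mu_\infty$, so (23) also gives
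\[
E_{2m_j}(\mu_\infty)\ge2E_{m_j}-\pi^2\kappa/w_j .
\]
Dividing by $2m_j$ and letting $j\to\infty$ yields $e(\mu_\infty)\ge e(0)$.
Thus $\Gamma\ge\mu_\infty$, and the proof of (9) is complete.

Two consequences follow quickly. For $\mu\ge\Gamma_m$, the subspace that
attains the minimum in (8) shows that $E_m(\mu)\le E_m-(\mu-\Gamma_m)$. With
(12) and (14), this gives
\[
e(0)-e(\mu)\ \ge\ \frac{\mu-\Gamma_m-\gamma_m}{m}. \tag{26}
\]
If $\Gamma=0$, then (9) implies $\Gamma_m\le729\kappa/m+8\gamma_m$. Hence
$\Gamma_m+\gamma_m\le\Lambda/(m-2)$, where $\Lambda=729\kappa+144J$. For
$0<\mu\le\Lambda/2$, choose the smallest even $m$ with $m-2\ge2\Lambda/\mu$.
Then $6\le m\le4\Lambda/\mu$, and
\[
e(0)-e(\mu)\ \ge\ \frac{\mu^2}{8\Lambda}. \tag{27}
\]
Every chain in our class thus either has a gap, or has a zero-temperature
susceptibility (or compressibility) bounded below by an explicit constant.

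The second consequence concerns open chains, whose lowest excitations may be
edge states. Let $O_M^{(I)}$ be the lowest energy at $\hat I=I$ of an open
chain of $M$ cells, and let $I$ run over all positive eigenvalues of $\hat I$.
Then
\[
G_M=\min_{I>0}\frac{O^{(I)}_M-O_M(0)+2J}{I}
\qquad\text{satisfies}\qquad
0\le G_M-\Gamma\le O(M^{-1/3}). \tag{28}
\]
The first inequality follows from (7), since
$O^{(I)}_M-\Gamma I\ge Me(0)-J\ge O_M(0)-2J$. For the second, put
$\mu=\Gamma_m+\gamma_m+4Jm/M$. Equations (7) and (26) give
$O_M(\mu)\le O_M(0)-2J$. Some $I$, necessarily positive, therefore has
$O^{(I)}_M-O_M(0)+2J\le\mu I$, and so $G_M\le\mu$. By (9),
$\Gamma_m\le\Gamma+O(m^{-1/2})$, and we choose $m\simeq M^{2/3}$. The implied
constant depends only on $J$, $\kappa$ and an upper bound on $\Gamma$.

We now apply these results to the Hubbard chain (1). A cell consists of the
sites $2j-1$ and $2j$, so $m=L/2$. Let $a_{1\sigma}$ and $a_{2\sigma}$ be the
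annihilation operators on the Fock space of one cell, and let $P$ be its
fermion parity. The operators $b_{s\sigma}=Pa_{s\sigma}$ also obey the
canonical anticommutation relations, and
$b^\dagger_{s\sigma}b_{s'\sigma'}=a^\dagger_{s\sigma}a_{s'\sigma'}$. We make a
Jordan-Wigner transformation with one factor $P$ for each preceding cell. The
bond between two cells becomes
\[
h=-t\sum_\sigma\bigl(b^\dagger_{2\sigma}\otimes a_{1\sigma}
+b_{2\sigma}\otimes a^\dagger_{1\sigma}\bigr),
\]
and all remaining terms belong to $v$. On the closing bond,
$b^\dagger_{2\sigma}\otimes a_{1\sigma}
=-c^\dagger_{L\sigma}c_{1\sigma}(-1)^{N_e}$. For both groups the even subspace
is that of even $N_e$, and there (4) is exactly the antiperiodic ring. Every
integer multiplet has a member with $\hat I=0$, so $E^{(0)}=E_m$. It follows
that $\Gamma_m=\Delta_L$ and $\Gamma=\Delta_\infty$.

The anticommutation relations have a unique irreducible representation. Hence
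there is an antiunitary $\theta$ on the cell with
\[
\theta\,b^\dagger_{2\sigma}\,\theta^{-1}=a_{1\sigma},\qquad
\theta\,b^\dagger_{1\sigma}\,\theta^{-1}=-a_{2\sigma}. \tag{29}
\]
It sends $n_{1\sigma}$ to $1-n_{2\sigma}$ and $n_{2\sigma}$ to $1-n_{1\sigma}$.
It therefore preserves $P$ and the interaction, and it reverses both $S^z$ and
$\eta^z$. It sends $a^\dagger_{1\sigma}a_{2\sigma}$ to
$-a_{2\sigma}a^\dagger_{1\sigma}=a^\dagger_{1\sigma}a_{2\sigma}$, so $\bar v=v$.
It also sends $a_{1\sigma}=Pb_{1\sigma}$ to
$-Pa^\dagger_{2\sigma}=b^\dagger_{2\sigma}$. Equations (4) and (5) thus hold
with the four operators
\[
A_\alpha=\sqrt{t/2}\,(b^\dagger_{2\sigma}+b_{2\sigma}),\qquad
i\sqrt{t/2}\,(b^\dagger_{2\sigma}-b_{2\sigma}).
\]
This gives $J=2t$. The fermion operators form doublets under both groups, so
the double commutator in (6) equals $h/4$, and we may take $\kappa=t/2$.
Neither constant depends on $U$ or $t'$. Equation (9) becomes
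\[
\Delta_L-27\sqrt{\frac{t\,\Delta_L}{L}}-\frac{256\,t}{L-4}
\ \le\ \Delta_\infty\ \le\ \Delta_L+\frac{64\,t}{L-4}. \tag{30}
\]
With $s^2=t/(L-4)$, the right inequality gives
$\sqrt{\Delta_\infty}\le\sqrt{\Delta_L}+8s$. The left one gives
$\sqrt{\Delta_L}\le\sqrt{\Delta_\infty}+(13.5+\sqrt{13.5^2+256}\,)s$, and the
coefficient of $s$ is less than 35. This proves (3).

In particular, the infinite chain has a gap if and only if some ring has
$\Delta_L>1225\,t/(L-4)$. The power of $L$ cannot be improved, either here or
in (3). At $U=0$ and $t'=t$, the levels nearest to the Fermi energy are
$\pm2t\sin(\pi/L)$. Hence $\Delta_L=4t\sin(\pi/L)$ for both spin and charge,
while $\Delta_\infty=0$. The bound (30) also gives a terminating algorithm for
rational couplings. To enclose $\Delta_\infty$ in an interval of width
$\varepsilon\le t$, one diagonalizes longer and longer rings until (30) is
narrow enough. By (3), this happens at
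$L=O\bigl(t(\Delta_\infty+\varepsilon)/\varepsilon^2\bigr)$.

The charge bound also controls the optical gap. Any operator
$\sum_xg_x(n_{x\uparrow}+n_{x\downarrow}-1)$, such as a component of the dipole
moment of the ring, is the $z$ component of a pseudospin vector. When
$\Delta_L>0$, the half-filled ground state has pseudospin zero. Every
one-photon state then has pseudospin one, and its excitation energy is at least
$E^{(1)}-E^{(0)}\ge\Delta_L$. Apply the left side of (30) to one ring of $L$
sites, and the right side to any other admissible length $L'$. The optical gap
of the second ring is then at least the left side of (30) minus $64t/(L'-4)$.

The results have three limitations. First, the constants are large. Certifying
a gap $\Delta$ requires rigorous energies for a ring with of the order of
$10^3t/\Delta$ sites, so (30) says nothing useful about the 50-site data of
Ref.~[2]. Where the purity criterion [8, 9] applies, it works at much shorter
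lengths. Second, at a fixed nonzero gap our error is $O(1/L)$ on one side but
$O(L^{-1/2})$ on the other. We have not proved the nearly linear dependence on
$1/L$ that is seen numerically. Third, we have not shown that the minimum in
(2) is attained at $I=1$, which would exclude bound complexes such as
biexcitons. The Mott gap and the critical field are therefore bounded on both
sides, but the lowest one-photon and triplet excitation energies only from
below.

In summary, the lowest energies in the symmetry subspaces of one finite system
determine the charge and spin gaps of the infinite Hubbard chain, with an error
bound that is uniform in the interaction and in the bond alternation. The
resulting finite-size criterion has the optimal threshold, of order $1/L$. It
needs neither integrability, nor frustration-freeness, nor a gap in the other
subspaces.

\bigskip
\noindent{\bf References}

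\begin{enumerate}
\item S. R. White, Phys. Rev. Lett. {\bf 69}, 2863 (1992); Phys. Rev. B
{\bf 48}, 10345 (1993).
\item S. Ramasesha, S. K. Pati, H. R. Krishnamurthy, Z. Shuai and
J. L. Br\'edas, Phys. Rev. B {\bf 54}, 7598 (1996).
\item I. P. McCulloch and M. Gul\'acsi, Europhys. Lett. {\bf 57}, 852 (2002).
\item E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. {\bf 20}, 1445 (1968).
\item J. Bausch, T. S. Cubitt, A. Lucia and D. P\'erez-Garc\'{\i}a,
Phys. Rev. X {\bf 10}, 031038 (2020).
\item X. Xu, M. Sch\"otz, J. Wang, V. Magron, I. Klep, O. Fawzi and
M.-O. Renou, arXiv:2606.03836.
\item S. Knabe, J. Stat. Phys. {\bf 52}, 627 (1988); D. Gosset and
E. Mozgunov, J. Math. Phys. {\bf 57}, 091901 (2016).
\item OpenAI, {\it The periodic spin-one Haldane gap}, preprint,
github.com/openai/math (2026).
\item S. Lu, arXiv:2611.11049; T. Grover, arXiv:2611.07400.
\item T. Grover, arXiv:2612.19847.
\item C. N. Yang, Phys. Rev. Lett. {\bf 63}, 2144 (1989); C. N. Yang and
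S. C. Zhang, Mod. Phys. Lett. B {\bf 4}, 759 (1990).
\item F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. {\bf 18}, 335
(1978); J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys.
{\bf 62}, 1 (1978). For Hubbard models see E. H. Lieb, Phys. Rev. Lett.
{\bf 73}, 2158 (1994), and E. H. Lieb and B. Nachtergaele, Phys. Rev. B
{\bf 51}, 4777 (1995).
\item E. Lieb, T. Schultz and D. Mattis, Ann. Phys. {\bf 16}, 407 (1961).
\item OpenAI, {\it A two-dimensional area law from a global spectral gap} and
{\it Polynomial PEPS approximation of gapped square-grid ground states},
preprints, github.com/openai/math (2026). The same stationarity argument
appears in {\it Fundamental limits on quantum information storage in
two-dimensional gapped systems}, arXiv:2612.44978.
\end{enumerate}

\end{document}
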